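\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Ob}{\overline{\mathbb{O}}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\SL}{\operatorname{SL}}
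\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gitq}{/\!\!/}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\too}{\longrightarrow}
\newcommand{\wt}{\widetilde}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{construction}[proposition]{Construction}
\numberwithin{equation}{section}

\title[Symplectic compactifications]
{Non-existence of symplectic compactifications for moduli of
principal bundles with exceptional structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 or abelian surface and $G$ a simple group. The moduli
space of regularly stable principal $G$-bundles on $X$ is symplectic,
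and in general it is not compact. For $G=\SL(r)$ it is compactified by
the good moduli space of a $0$-shifted symplectic stack, and proper
spaces of the same kind have recently been constructed for the
orthogonal and symplectic groups. We prove that no such
compactification exists if $G$ is of type $G_2$, $F_4$, $E_6$, $E_7$ or
$E_8$ and the second Chern class is large. Nothing is assumed about the
objects added at the boundary, the stability condition or the
symplectic form, and the compactification may be an algebraic space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective K3 or abelian surface over $\CC$, with an ample
line bundle $\SO_X(1)$. Let $G$ be a connected simple algebraic group,
with Lie algebra $\fg$ and dual Coxeter number $h^\vee$.
Stability of principal bundles will always mean slope stability in the
sense of Ramanathan.

\begin{definition}
A principal $G$-bundle $P$ is regularly stable if it is stable and its
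automorphism group is the center of $G$. We denote by $M_k$ the moduli
space of regularly stable $G$-bundles on $X$ with
$c_2(\ad P)=2h^\vee k$.
\end{definition}

The space $M_k$ is smooth, with tangent space $H^1(X,\ad P)$, and Serre
duality makes it symplectic, as Mukai found for vector bundles
\cite{Mu}. If $G=\SL(r)$, the symplectic structure survives
compactification: the stack of Gieseker semistable sheaves is
$0$-shifted symplectic in the sense of Pantev, To\"en, Vaqui\'e and
Vezzosi \cite{PTVV}, and it has a projective good moduli space
\cite{Al}. We isolate this property in the following

\begin{definition}
\label{defsympl}
A symplectic stack is a derived Artin stack with a $0$-shifted
symplectic form $\omega$, whose classical truncation $\SY$ is an
algebraic stack of finite type over $\CC$, with affine diagonal, that
admits a good moduli space. This good moduli space, with its reduced
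structure, is called a symplectic moduli space.

A symplectic compactification of $M_k$ is an open immersion of $M_k$
into a proper symplectic moduli space.
\end{definition}

We do not ask $M_k$ to be dense, nor $\omega$ to induce Mukai's form,
nor the points of $\SY$ to have any modular meaning.

For arbitrary $G$, projective compactifications of $M_k$ were
constructed by G\'omez and Sols \cite{G-S} and by Schmitt \cite{Sch},
using torsion free sheaves endowed with tensors (see also \cite{GHZ}).
Balaji constructed one of Donaldson--Uhlenbeck type \cite{Ba}. These
constructions do not provide a shifted symplectic form. For the
orthogonal and symplectic groups, Bu has proposed self-dual complexes
in place of sheaves. They lead to Donaldson--Thomas invariants on
Calabi--Yau threefolds \cite{Bu1}, and to proper symplectic moduli
spaces on K3 and abelian surfaces \cite{Bu2}.

This leaves open whether there is a notion of singular principal bundle
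that does the same for the exceptional groups. The answer is negative.

\begin{theorem}
\label{main}
Let $G$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. There is an
integer $k_0$ such that, for every integer $k>k_0$, the space $M_k$ is
nonempty and has no symplectic compactification.

More generally, if $M'\subseteq M_k$ is an open set whose complement
has codimension at least $2h^\vee-2$, there is no \'etale morphism from
$M'$ to a proper symplectic moduli space.
\end{theorem}

For the classical groups, the shifted forms have a common origin in all
dimensions. One enlarges $BG$ to a $2$-shifted symplectic stack
$\mathbf{B}$ of complexes. Then the derived mapping stack from a
Calabi--Yau $n$-fold to $\mathbf{B}$ is $(2-n)$-shifted symplectic
\cite[Th. 2.5]{PTVV}. Taking $n=2$ we obtain

\begin{corollary}
Let $G$ and $k$ be as in theorem \ref{main}, and let $\mathbf{B}$ be any
$2$-shifted symplectic derived Artin stack such that
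$\Map(X,\mathbf{B})$ is Artin and locally of finite presentation. No open
substack of finite type with affine diagonal of $\Map(X,\mathbf{B})$ has
a proper good moduli space containing $M_k$ as an open set.
\end{corollary}

Thus this method cannot treat the exceptional groups uniformly in the
dimension. We make no claim about $(-1)$-shifted compactifications on an
individual threefold.

The proof has three steps. Let $\Ob\subset\fg$ be the closure of the
minimal nilpotent orbit. First we construct a variety $T$, \'etale
locally the product of $\Ob$ and a smooth variety, whose smooth locus is
\'etale over $M_k$ (section \ref{secchart}). Then we show that a
symplectic compactification has no freedom along this piece of the
boundary: it receives a quasi-finite morphism from a neighborhood of the
general singular point of $T$ (section \ref{secext}). Finally we deduce
that $\Ob$ is the Hamiltonian reduction of a vector space, and that this
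forces $\fg$ to be classical (section \ref{secred}). The last two steps
use the pullback of $\omega$ along arbitrary morphisms to the moduli
space, constructed in section \ref{secform}.

The closest earlier non-existence result is that of Kaledin, Lehn and
Sorger \cite{KLS}, which excludes symplectic \emph{resolutions} of most
singular moduli spaces of sheaves. Those spaces are themselves
symplectic moduli spaces, so the obstruction here is of another kind.

Several ingredients adapt known ideas. The variety $T$ is an algebraic
form of Taubes' grafting of an instanton \cite{Tau}, modeled on the
Uhlenbeck spaces of the plane \cite{BFG}. To algebraize it we encode a
singular principal bundle as a coherent sheaf with tensors, following
\cite{G-S,Sch}. Proposition \ref{pullback} follows Beauville's argument
for finite quotients \cite{Be}; for reductions of large representations,
the extension of the form to a resolution is due to Herbig, Schwarz and
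Seaton \cite{HSS}. The first claim in section \ref{secext} is an instance
of Kaledin's symplectic stratification \cite{Ka}. The end of the proof
of proposition \ref{classical} is the observation, familiar to
physicists, that the linear symmetries of a linear reduction form a
classical group. It is the usual explanation for the lack of an ADHM
construction for exceptional instantons, a problem discussed in
\cite[\S 4.3]{Tac}.

\section*{Preliminaries}

\noindent\textbf{Notation.}
We work over $\CC$. Varieties are irreducible, and reductive groups may
be disconnected. Until section \ref{seccomp} the group $G$ is
exceptional, and $d=h^\vee-1\geq 3$.

If $V$ is a symplectic representation of a reductive group $H$, with
quadratic moment map $\mu:V\to\fh^\vee$, we call
$$
V\red H=\big(\mu^{-1}(0)\gitq H\big)_{\rm red}
$$
a \emph{linear reduction}. It is a cone, possibly reducible, with vertex
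$0$. It is a symplectic moduli space, because the derived quotient
$[\mu^{-1}(0)/H]$ is $0$-shifted symplectic, with the form induced by
that of $V$ \cite{Ca}.

\medskip
\noindent\textbf{The minimal orbit.}
Let $\OO\subset\fg$ be the orbit of a highest root vector $e_0$, let
$\Ob=\OO\cup\{0\}$, and let $F=\PP(\OO)\subset\PP(\fg)$. We use the
following standard facts (see \cite{C-M,Be}, and \cite{De} for (O3)).

\begin{enumerate}
\item[(O1)] The cone $\Ob$ is normal, has dimension $2d$ and spans $\fg$.
The highest root is a fundamental weight. Hence $F$ is the quotient of
$G$ by a maximal parabolic subgroup, and $\OO$ is simply connected.
\item[(O2)] The $d$-th power $\vol$ of the Kirillov--Kostant form is a
$G$-invariant volume form on $\OO$, homogeneous of degree $d$. Hence it
vanishes to order $d-1$ along the exceptional divisor of the blow up of
the vertex, which is the total space of $\SO_F(-1)$.
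\item[(O3)] The Lie algebra of the group of linear automorphisms of
$\Ob$ is $\fg\oplus\CC$, where $\CC$ acts by homotheties.
\item[(O4)] Under the subgroup $\SL(2)$ of the highest root, $\fg$ is the
sum of $\Sym^2\CC^2$, of $2h^\vee-4$ copies of $\CC^2$, and of a trivial
representation.
\end{enumerate}

We call a $G$-bundle on $X$ \emph{good} if its restriction to some
smooth curve $C\in|\SO_X(l)|$, with $\SO_X(l)$ very ample, is regularly
stable. Regular stability is an open condition in families of bundles
on smooth curves.

\begin{lemma}
\label{good}
A good bundle $P$ is regularly stable, and
$H^0(\ad P)=H^2(\ad P)=0$. There is a good bundle in $M_{k_0}$ for some
integer $k_0$.
\end{lemma}

\begin{proof}
A destabilizing parabolic reduction, defined outside a finite set, would
destabilize the restriction to a general curve of $|\SO_X(l)|$. Hence $P$
is stable, and in the same way $\ad P$ is semistable. It follows that
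$H^0(\ad P(-C))=0$, so $H^0(\ad P)=0$, and $H^2(\ad P)=0$ by duality.
An automorphism of $P$ which is trivial on $C$ is unipotent at every
point, since its image in $G\gitq G$ is constant. Its logarithm is a
section of $\ad P$, so it is trivial. Thus $P$ is regularly stable.

For $c$ large there are slope stable bundles $\SE$ of rank two with
trivial determinant and $c_2=c$ \cite[\S 5.1]{H-L}, and they depend on
$4c-3\chi(\SO_X)>2$ parameters. By \cite{Do}, $\SE$ has an irreducible
Hermite--Einstein connection. The closure of its holonomy is not finite,
since $c>0$. If it is the normalizer of a torus, $\SE$ is the direct image
of a line bundle on an \'etale double cover of $X$, and such bundles form
countably many families of dimension at most two. So we can choose $\SE$
with holonomy ${\rm SU}(2)$, and then $\Sym^6\SE$ is stable.

By the Mehta--Ramanathan theorem \cite[\S 7.2]{H-L}, both $\SE$ and
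$\Sym^6\SE$ are stable on a general curve $C$ of suitable large degree.
No proper closed subgroup of ${\rm SU}(2)$ has an irreducible
representation of dimension $7$, so the Narasimhan--Seshadri
representation of $\SE|_C$ has dense image. Let $P$ be induced from $\SE$
by the principal homomorphism $\SL(2)\to G$. The centralizer of this
homomorphism is the center of $G$, so $P|_C$ is regularly stable
\cite{Ra}. Here $k_0$ is $c$ times the Dynkin index of the homomorphism.
\end{proof}

The following local description is known in several forms; see
\cite{BMM,Da} for sheaves and $2$-Calabi--Yau categories, and
\cite{HL,Pa} for stacks. We include a proof that the model can be taken
linear. The \emph{stabilizer} of a closed point $y\in Y$ is that of the
unique closed point of $\SY$ above it. It is reductive.

\begin{proposition}
\label{local}
Let $Y$ be a symplectic moduli space and $y\in Y$ a point with stabilizer
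$H$. There are an affine $H$-scheme $N$ with a fixed point $o$, and a
symplectic representation $V$ of $H$, such that
\begin{enumerate}
\item $(N\gitq H,o)$ is an \'etale neighborhood of $y$ in the good moduli
space, and the pullback of $\SY$ to it is $[N/H]$;
\item the completion of $N$ at $o$ is $H$-isomorphic to the completion of
$\mu^{-1}(0)\subset V$ at $0$, and the form of $V$ is the value of
$\omega$ at $o$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Th. 4.12]{AHR} and \cite[Th. 4.2.3]{HL}, there is a chart as in
(1) in which the derived stack is the quotient by $H$ of the derived zero
locus of an equivariant map $\nu$, from a smooth affine $H$-variety to
$\fh^\vee$. The cokernel of $d\nu$ at $o$ is dual to $\fh$, so $d\nu$
vanishes at $o$. Let $V$ be the tangent space at $o$, and choose formal
coordinates $v$ in which $H$ acts linearly.

We compute closed forms in the Cartan model \cite{Ye}. Its elements are
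$H$-invariant expressions in the variables
$$
\begin{array}{c|ccccc}
 & v & \xi_i & dv & d\xi_i & z_i\\ \hline
\text{total degree} & 0 & -1 & 1 & 0 & 2\\
\text{weight} & 0&0&1&1&1
\end{array}
$$
where the $z_i$ are coordinates on $\fh$. The differential is
$d+\delta+\iota$, where $\delta\xi_i=\nu_i$ and
$\iota=\sum z_i\iota_i$ is the contraction with the action of $\fh$.
The form $\omega$ is a cocycle of total degree $2$ with components of
weight at least $2$.

Complete this complex with respect to the polynomial degree in
$v,\xi,dv,d\xi$. For fixed total and polynomial degrees only finitely
many weights occur, so $\omega$ defines a cocycle of the completion. The
operator $\delta$ raises the polynomial degree, and $d+\iota$ preserves
it. In positive polynomial degree $d+\iota$ is acyclic, a homotopy being
given by contraction with the Euler field. Therefore
$$
\omega=c+(d+\delta+\iota)\lambda ,
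$$
where $c$ is a linear form in the $z_i$ and $\lambda$ has total degree
$1$. The component of weight $0$ of $\lambda$ vanishes for degree
reasons, and that of weight $1$ is
$$
\lambda_1=\alpha+\sum b_{ij}(v)\,\xi_i z_j ,
$$
with $\alpha$ an invariant formal $1$-form on $V$. In weight $1$ we get
$$
0=c+\iota\alpha+\sum b_{ij}\,\nu_i z_j ,
$$
and setting $v=0$ shows that $c=0$. In weight $2$ we get that the
$2$-form underlying $\omega$ is homotopic to $d\lambda_1$. Its
nondegeneracy at $o$ says that $d\alpha$ is symplectic and that the
matrix $(b_{ij}(0))$ is invertible.

Hence the $\nu_i$ generate the same ideal as the functions
$\iota_j\alpha$. Up to sign, these are the components of the moment map
of $d\alpha$ which vanishes at $o$. The equivariant formal Darboux
theorem makes $d\alpha$ constant, and then this moment map becomes $\mu$.
\end{proof}

Write $V=V^H\oplus V'$ and $\Lambda_y=V'\red H$. The subspace $V^H$ is
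symplectic. The fixed locus $N^H$ defines a smooth germ
$S_y\subseteq Y$, and by Artin approximation \cite{Ar1} there is an
isomorphism of pairs of analytic germs
\begin{equation}
\label{product}
(Y,S_y)\;\cong\;(V^H\times\Lambda_y,\;V^H\times\{0\}).
\end{equation}
The points near $y$ and outside $S_y$ have a proper subgroup of $H$ as
stabilizer. Choosing a point whose stabilizer has least dimension, and
then least number of components, we obtain

\begin{lemma}
\label{generic}
Every nonempty set $D$ of closed points of $Y$ has a point $y$ such that
$D\subseteq S_y$ near $y$.
\end{lemma}

\section{Construction of the form on $Y$}
\label{secform}

Let $Y$ be the symplectic moduli space of $(\SY,\omega)$. A morphism
$f:Z\to\SY$ from a smooth variety gives an ordinary $2$-form $f^*\omega$
on $Z$. It depends only on the isomorphism class of $f$, and it is
compatible with composition.

\begin{lemma}
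\label{independent}
If $f,f':Z\to\SY$ induce the same morphism to $Y$, then
$f^*\omega=f'^*\omega$.
\end{lemma}

\begin{proof}
We may replace $Z$ by any smooth variety dominating it. So we can assume
that $\SY=[N/H]$ and that $f$ and $f'$ lift to $N$. Over the algebraic
closure of $\CC(Z)$, the closures of their orbits contain the same closed
orbit.

By the Hilbert--Mumford criterion, after changing $Z$ again and
translating $f$ by a morphism $Z\to H$, there is a one-parameter subgroup
$\lambda$ of $H$ such that $\lambda(s)f(z)$ extends to
$\Phi:\Aff^1\times Z\to N$, with $f_0=\Phi(0,\cdot)$ generically in that
closed orbit. On $\CC^*\times Z$ the morphisms to $\SY$ given by $\Phi$
and by $f\circ{\rm pr}_Z$ are isomorphic. Hence
$\Phi^*\omega={\rm pr}_Z^*f^*\omega$ on all of $\Aff^1\times Z$, and so
$f_0^*\omega=f^*\omega$. The same applies to $f'$, and $f_0$ and $f_0'$
become isomorphic after one more change of $Z$.
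\end{proof}

\begin{proposition}
\label{pullback}
To each morphism $a:Z\to Y$ from a smooth variety one can attach a regular
$2$-form $a^*\omega$ on $Z$, in such a way that
\begin{enumerate}
\item $a^*\omega=f^*\omega$ if $f:Z\to\SY$ lifts $a$;
\item $(a\circ b)^*\omega=b^*(a^*\omega)$ if $b$ is dominant, or if $b$ is
the inclusion of the smooth locus of a prime divisor.
\end{enumerate}
In particular, on a dense open set, $a^*\omega$ is the pullback of a form
on the image of $a$.
\end{proposition}

\begin{proof}
The morphism $a$ has a lift $f$ over a finite Galois extension of
$\CC(Z)$. By lemma \ref{independent}, $f^*\omega$ is Galois invariant and
independent of the lift. This defines $a^*\omega$ as a rational form, and
gives (1) and the dominant case of (2).

Let $D\subset Z$ be a prime divisor, with local ring $R$. After an
\'etale extension of $R$, the morphism $\Spec R\to Y$ lifts to a chart
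$N\gitq H$. Let $N_R\to\Spec R$ be the base change of $N\to N\gitq H$. It
is a good quotient, so the closure of its generic fiber meets the special
fiber. Take a curve in this closure joining the two fibers, and normalize
it. We obtain a generically finite morphism $b:Z'\to Z$ from a smooth
variety, a prime divisor $D'\subset Z'$ dominating $D$, and a lift
$f:Z'\to\SY$ of $a\circ b$.

Thus $b^*(a^*\omega)=f^*\omega$ is regular. At a general point of $D'$
the map $b$ is $(s,z)\mapsto(s^l,z)$ in suitable local coordinates, and
a form with a pole along $D$ pulls back to a form with a pole along $D'$.
Hence $a^*\omega$ is regular along every $D$, and so on $Z$. Restricting
the equality $b^*(a^*\omega)=f^*\omega$ to $D'$ gives the remaining case
of (2).
\end{proof}

\begin{proposition}
\label{smooth}
Let $Y$ be a symplectic moduli space.
\begin{enumerate}
\item A point $y$ is smooth if and only if $\Lambda_y$ is a point.
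\item The form induced by $\omega$ on the smooth locus is nondegenerate.
\item The singular locus of $Y$ meets each irreducible component in
codimension at least two.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Lambda_y$ is a point, then $Y=S_y$ near $y$, so $y$ is smooth. The
germ $S_y$ lifts to $\SY$, so the induced form at $y$ is that of $V^H$,
which is nondegenerate. By lemma \ref{generic}, such points are dense in
every symplectic moduli space.

Conversely, let $y$ be smooth. Then the cone $\Lambda_y$ is smooth at its
vertex, so its ring is a polynomial ring on homogeneous generators. These
have degree at least $2$, because $V'$ has no invariant linear form. A
nonzero homogeneous $2$-form on $\Lambda_y$ has therefore degree at least
$4$. But the form given by proposition \ref{pullback} on the linear
reduction $\Lambda_y$ has degree $2$, and it is nondegenerate on a dense
set. Hence $\Lambda_y$ is a point. This proves (1) and (2).

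Let $Y_1$ be a component. By (2) it has even dimension $2n$. Suppose that
it contains a subvariety $D$ of dimension $2n-1$ of singular points of
$Y$, and take $y\in D$ as in lemma \ref{generic}. Then
$\dim V^H\geq 2n-1$, and so $\dim V^H\geq 2n$. A branch of $Y_1$ at $y$ is
the product of $V^H$ and a component of $\Lambda_y$, so this component is
a point. All components of $\Lambda_y$ contain the vertex. Hence
$\Lambda_y$ is a point and $y$ is smooth, a contradiction.
\end{proof}

\section{Construction of $T$}
\label{secchart}

In this section we add an instanton to a good bundle. We begin with the
local model.

\begin{construction}[The bundle $\SQ$]
\label{model}
\textup{
Let $x_1,x_2$ be coordinates on $\Aff^2$. On
$(\Aff^2\setminus 0)\times\Ob$, glue the trivial $G$-bundles on
$\{x_1\neq0\}$ and $\{x_2\neq0\}$ by
$$
\exp\Big(\frac{e}{x_1x_2}\Big),\qquad e\in\Ob .
$$
Along the line $e=se_0$, this bundle is induced, through the $\SL(2)$ of
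the highest root, by the sheaf
$$
\SF=\operatorname{coker}\big(\SO\stackrel{(x_1,x_2,s)}{\too}\SO^{3}\big)
$$
on $\Aff^3$. Indeed, if $f_1,f_2,f_3$ are the generators of $\SF$, then
$(f_3,f_2/x_1)$ and $(f_3,-f_1/x_2)$ are frames on the two open sets, and
$-f_1/x_2=f_2/x_1+(s/x_1x_2)f_3$.}

\textup{
The sheaf $\SF$ is locally free outside the origin. Hence our bundle
extends across $\{0\}\times\OO$ after pullback by the orbit map
$G\to\OO$. An extension across codimension two is unique, so it descends.
We obtain a $G$-bundle $\SQ$ on $(\Aff^2\times\Ob)\setminus\{(0,0)\}$,
which is trivialized along $e=0$.}
\end{construction}

Let $P_0\in M_k$ be a good bundle, regularly stable on the curve $C$. Fix
a point $p\in X\setminus C$, \'etale coordinates $(u_1,u_2)$ centered at
$p$, and let $U=X\setminus\{p\}$. Since $H^2(\ad P_0)=0$, there is a
family $\SP_0$ of deformations of $P_0$, parametrized by a smooth pointed
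variety $(B,b_0)$, whose Kodaira--Spencer map
$T_{b_0}B\to H^1(\ad P_0)$ is bijective.

\begin{proposition}
\label{family}
There is an affine \'etale neighborhood
$$
(e,\sigma,w):(T,t_0)\too\big(\Ob\times X\times B,\;(0,p,b_0)\big)
$$
with the following property. Let $L=e^{-1}(0)$, and let
$\Sigma\subset X\times T$ be the graph of $\sigma|_L$. There is a
$G$-bundle $\SP$ on $(X\times T)\setminus\Sigma$ such that
\begin{enumerate}
\item on $(X\times L)\setminus\Sigma$ it is isomorphic to the pullback of
$\SP_0$ by $w$;
\item on an \'etale neighborhood of $(p,t_0)$, with $\Sigma$ removed, it
is isomorphic to the pullback of $\SQ$ by $(u_1-a_1,u_2-a_2,e)$, where
$a_i=u_i\circ\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(A,\fm)$ be the completed local ring of $\Ob\times X\times B$ at the
base point, and let $\bar A$ be its quotient defined by $e=0$. Let $A_n$
and $\bar A_n$ be their quotients by $\fm^{n+1}$. Let $\Delta^*$ be the
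punctured spectrum of $\CC[[u_1,u_2]]$. Since $H^2(X,\ad P_0)=0$, the
sequence of cohomology with support in $p$ gives
\begin{equation}
\label{unobstructed}
H^2(U,\ad P_0)=0,\qquad
H^1(U,\ad P_0)\twoheadrightarrow H^1(\Delta^*,\ad P_0).
\end{equation}
Fix a trivialization of $\SP_0$ over $\bar A[[u_1,u_2]]$. It identifies
$\SP_0$ with the pullback of $\SQ$ there, outside $\Sigma$.

We first construct compatible bundles $P_n$ on $U\times\Spec A_n$,
together with isomorphisms to the pullback of $\SQ$ on
$\Delta^*\times\Spec A_n$, which reduce over $\bar A_n$ to the data just
fixed. The data over $A_{n-1}$ and over $\bar A_n$ glue to data over
$A_{n-1}\times_{\bar A_{n-1}}\bar A_n$. This ring is the quotient of $A_n$
by an ideal $J$ with $\fm J=0$. By (\ref{unobstructed}) the bundle lifts
to $A_n$, and the lift can be corrected by an element of
$H^1(U,\ad P_0)\otimes J$ so that the isomorphism lifts too.

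To algebraize, we pass to sheaves with tensors. Take a faithful
representation $G\subset\SL(W)$. The cosets $Gg$, for $g\in\GL(W)$, are
closed in $\End(W)$, so they are separated by invariant polynomials.
Polarizing a finite set of generators of the invariants, we find
multilinear forms on $W$ whose stabilizer in $\GL(W)$ is $G$. Let
$\SW_{\rm loc}$ be the direct image of the vector bundle $\SQ(W)$ on
$\Aff^2\times\Ob$. It is coherent, and the forms extend to it by
normality.

By formal gluing \cite[Th. 2.6]{Ar2}, the bundle $P_n(W)$ and the
pullback of $\SW_{\rm loc}$ to $A_n[[u_1,u_2]]$ define a coherent sheaf
with forms on $X\times\Spec A_n$. By Grothendieck's existence theorem,
these come from a coherent sheaf $\SW$ with forms on $X\times\Spec A$. Its
completed stalk at $p$ is the pullback of $\SW_{\rm loc}$. At the other
closed points it is free, with the standard forms. The spectra of these
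completed local rings are flat over $X\times\Spec A$ and cover it. Hence,
outside $\Sigma$, the frames of $\SW$ respecting the forms are a
$G$-bundle.

Over $\bar A_n$, the isomorphism $\SW\to\SP_0(W)$ given on $U$ extends
uniquely to a homomorphism on $X$, because the target has depth two.
These homomorphisms algebraize over $\bar A$. On the completed stalk at
$p$, the result is the pullback of the homomorphism
$\SW_{\rm loc}|_{e=0}\to W\otimes\SO_{\Aff^2}$ which extends the
trivialization of $\SQ$. So it is an isomorphism outside $\Sigma$, and
(1) holds over $A$.

An isomorphism between two finitely presented modules with forms is a
solution of a finite system of polynomial equations. The henselization of
$X\times\Spec A$ at $p$ is excellent, so it has the approximation property
\cite{Po}. Hence $\SW$ and the pullback of $\SW_{\rm loc}$ are isomorphic
on an \'etale neighborhood of $p$, and (2) holds over $A$.

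The bundle, the \'etale neighborhood and the isomorphisms (1) and (2) are
data of finite presentation. By Artin approximation \cite{Ar1}, such data
exist over an \'etale neighborhood of $(0,p,b_0)$.
\end{proof}

We shrink $T$ so that $T$ and $L$ are irreducible, and write
$T^\circ=T\setminus L$. For $t\in T^\circ$ the bundle $P_t$ is defined on
the whole of $X$. Shrinking again, $\sigma(T)$ does not meet $C$ and
$P_t|_C$ is regularly stable for all $t$. Thus $P_t$ is good for
$t\in T^\circ$.

\begin{lemma}
\label{charge}
For $t\in T^\circ$ we have $P_t\in M_{k+1}$ and $h^1(\ad P_t)=\dim T$.
\end{lemma}

\begin{proof}
Restrict the family to the smooth curve through $t_0$ given by $e=se_0$,
$\sigma=p$ and $w=b_0$, and let $\SA$ be the reflexive extension of
$\ad\SP$. It is flat over the curve. The sheaves $\SF$ and $\Sym^2\SF$
have projective dimension one and are locally free outside the origin of
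$\Aff^3$, so they are reflexive. By (O4), \'etale locally at $(p,t_0)$,
the sheaf $\SA$ is the sum of $\Sym^2\SF$, of $2h^\vee-4$ copies of $\SF$,
and of a free sheaf. If $\fn=(x_1,x_2)$, then
$$
\SF|_{s=0}=\SO\oplus\fn,\qquad
\Sym^2\SF|_{s=0}=\SO\oplus\fn\oplus\fn^2 .
$$
So the central fiber of $\SA$ is a subsheaf of $\ad P_0$ of colength
$4+(2h^\vee-4)=2h^\vee$. Therefore $c_2(\ad P_t)=2h^\vee(k+1)$ and, by
lemma \ref{good},
$$
h^1(\ad P_t)=h^1(\ad P_0)+2h^\vee=\dim B+2+2d=\dim T .
\qedhere
$$
\end{proof}

\begin{proposition}
\label{etale}
After shrinking $T$ around $t_0$, the classifying morphism
$T^\circ\to M_{k+1}$ is \'etale.
\end{proposition}

\begin{proof}
By lemma \ref{charge}, it is enough to show that $t_0$ is not in the
closure of the locus where the Kodaira--Spencer map has a kernel. Suppose
that it is, and let $R=\CC[[s]]$. There are then an arc
$\tau:\Spec R\to T$ centered at $t_0$, with generic point in $T^\circ$,
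and a nonzero derivation $\theta:\SO_T\to R$ along $\tau$ whose
Kodaira--Spencer class vanishes at the generic point.

Let $\SU\subset X\times\Spec R$ be the complement of the graph of
$\sigma\circ\tau$, and let $\SA$ be the pullback of $\ad\SP$ to $\SU$.
The Kodaira--Spencer map is an $R$-linear map
$$
\kappa:\operatorname{Der}(\SO_T,R)\too H^1(\SU,\SA),
$$
compatible with reduction modulo powers of $s$. Since
$H^0(U,\ad P_0)=0$, its target has no $s$-torsion. Hence
$\kappa(\theta)=0$.

Write $\theta=\theta'+\alpha_1\partial_1+\alpha_2\partial_2$, where
$\partial_i=\partial/\partial a_i$ and $\theta'$ has components only along
$\Ob$ and $B$. Write $e\circ\tau=s^q\epsilon$, with $q\geq1$ and
$\epsilon_0=\epsilon(0)\neq0$. Modulo $s^q$, the first order deformation
of $\tau$ in the direction $\partial_i$ stays in $L$ and does not change
$w$. By (1) of proposition \ref{family}, $\kappa(\partial_i)$ vanishes
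modulo $s^q$. Thus
$$
\kappa(\partial_i)=s^q\eta_i,\qquad \eta_i\in H^1(\SU,\SA).
$$
We compare these classes by reducing modulo $s$ and restricting to
$\Delta^*$. Let $x_i=u_i-a_i\circ\tau$. Using (2) of proposition
\ref{family}, we have
\begin{equation}
\label{polar}
H^1(\Delta^*,\ad P_0)=\bigoplus_{i,j\geq1}\fg\,x_1^{-i}x_2^{-j}.
\end{equation}

\medskip
\noindent\textbf{Claim.}
Modulo $\fg\,x_1^{-1}x_2^{-1}$, the images of $\eta_1$ and $\eta_2$ in
(\ref{polar}) are $\epsilon_0x_1^{-2}x_2^{-1}$ and
$\epsilon_0x_1^{-1}x_2^{-2}$.

\smallskip
Let $S=\CC[[s,x_1,x_2]]$ and $g=\exp(s^q\epsilon/x_1x_2)$. We use \v Cech
cochains for the cover by $\{x_1\neq0\}$ and $\{x_2\neq0\}$. The class
$\kappa(\partial_1)$ is represented by
$(\partial_1g)g^{-1}=s^q\epsilon/x_1^2x_2$. If $c$ represents $\eta_1$,
then
$$
s^q\Big(c-\frac{\epsilon}{x_1^2x_2}\Big)=f_1-\Ad(g)f_2,
\qquad f_i\in\fg\otimes S[x_i^{-1}].
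$$
Thus $f_1\equiv f_2$ modulo $s^q$. Since $x_1,x_2$ is a regular sequence
in $S/s^q$, we can write $f_i=f+s^qf_i'$ with $f\in\fg\otimes S$.
Dividing by $s^q$ and reducing modulo $s$, we get
$$
c\equiv\frac{\epsilon_0}{x_1^2x_2}-\frac{[\epsilon_0,f]}{x_1x_2}
+f_1'-f_2' .
$$
The second term has its class in $\fg\,x_1^{-1}x_2^{-1}$, and the last two
are a coboundary. The case of $\eta_2$ is symmetric, and the claim is
proved.
\medskip

If $\theta'\neq0$, write $\theta'=s^l\theta''$, where $\theta''$ reduces
to a nonzero tangent vector $(e',w')\in\fg\oplus T_{b_0}B$. The image of
$\kappa(\theta'')$ in (\ref{polar}) is $e'x_1^{-1}x_2^{-1}$. If $e'=0$,
the reduction of $\kappa(\theta'')$ is the image of $w'$ by the injection
$H^1(X,\ad P_0)\to H^1(U,\ad P_0)$, so it is still nonzero.

In both cases $\kappa(\theta'')$, $\eta_1$ and $\eta_2$ are linearly
independent modulo $s$. They lie in a torsion free module, so they are
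independent over $R$. If $\theta'=0$, the same holds for $\eta_1$ and
$\eta_2$. This contradicts $\kappa(\theta)=0$.
\end{proof}

The bundles $P_t$ are good, so the construction can be repeated. Starting
from lemma \ref{good}, and taking \'etale coordinates on $X\times B$, we
obtain

\begin{corollary}
\label{chart}
For every $k>k_0$ there is a variety $T$, \'etale over some
$\Ob\times\Aff^m$, such that the preimage $L$ of $\{0\}\times\Aff^m$ is
nonempty and $T\setminus L$ has an \'etale morphism to $M_k$.
\end{corollary}

\section{Construction of an extension to the boundary}
\label{secext}

From now on bundles play no role. Let $T$ be any variety \'etale over
$\Ob\times\Aff^m$, with $L$ nonempty and irreducible, and let
$T^\circ=T\setminus L$.

\begin{proposition}
\label{extension}
Let $Y$ be a proper symplectic moduli space and $j:T^\circ\to Y$ an
\'etale morphism. After replacing $T$ by an open set meeting $L$, the
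morphism $j$ extends to a quasi-finite morphism $T\to Y$.
\end{proposition}

\begin{proof}
By proposition \ref{smooth}, the form $j^*\omega$ is nondegenerate. Write
$\dim T=2n$, so that $\dim L=2n-2d$. Let $\wt T\to T$ be the blow up of
$L$. It is smooth, with exceptional divisor $E=L\times F$.

Flenner's theorem \cite{Fl} says that an $i$-form on the smooth locus of a
normal variety extends to any resolution if the singular locus has
codimension greater than $i+1$. Since $2d\geq6$, the form $j^*\omega$
extends to a form $\wt\omega$ on $\wt T$. The variety $F$ has no nonzero
regular forms of positive degree, so $\wt\omega|_E$ is the pullback of a
$2$-form $\omega_L$ on $L$.

\medskip
\noindent\textbf{Claim.}
The form $\omega_L$ is generically nondegenerate.

\smallskip
Let $2r$ be its generic rank. In local coordinates in which $E$ is $s=0$,
we have $\wt\omega=\omega_L+ds\wedge\beta+s\gamma$, so $\wt\omega^n$ is
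divisible by $s^{n-r-1}$. On the other hand, on $T^\circ$ the form
$\wt\omega^n$ is the product of $\vol$, of the volume form of $\Aff^m$ and
of an invertible function. This function extends to a unit of the normal
variety $T$. By (O2), $\wt\omega^n$ vanishes along $E$ to order exactly
$d-1$. Hence $r\geq n-d$, which proves the claim.
\medskip

Let $\Gamma$ be the normalization of the closure of the graph of $j$ in
$T\times Y$, with projections $\pi:\Gamma\to T$ and $a:\Gamma\to Y$. The
morphism $\pi$ is proper, and it is an isomorphism over $T^\circ$.
Shrinking $T$, we assume that all components of $\pi^{-1}(L)$ dominate
$L$.

\medskip
\noindent\textbf{Claim.}
The set $\pi^{-1}(L)$ contains no divisor.

\smallskip
Let $D$ be a prime divisor in it. The rational map
$\Gamma\dashrightarrow\wt T$ is defined at the generic point of $D$, and
sends it into $E$. By proposition \ref{pullback}, on a dense open set of
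$D$ we have
\begin{equation}
\label{onD}
(a|_D)^*\omega=(a^*\omega)|_D=(\pi|_D)^*\omega_L .
\end{equation}
Take a tangent vector at a general point of $D$ which is killed by $da$.
It lies in the kernel of the left hand side. By the first claim it is then
killed by $d\pi$, and so it is zero, because $(\pi,a)$ is finite.

Therefore $a(D)$ has dimension $2n-1$. It lies in the component
$a(\Gamma)$ of $Y$, which has dimension $2n$. By proposition
\ref{smooth}, at a general point of $a(D)$ the space $Y$ is smooth and its
form is nondegenerate. So the left hand side of (\ref{onD}) has rank
$2n-2$. The right hand side has rank $2n-2d<2n-2$. This contradiction
proves the claim.
\medskip

It remains to exclude a small modification, which need not be projective.
Consider the vector fields on $T$ given by $\fg$ and by the translations
of $\Aff^m$. They lift to $\Gamma$, because $\Gamma$ is normal and
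$\pi^{-1}(L)$ has codimension at least two. They preserve the ideal of
$L$. Hence they lift to $\wt T$, and to the normalization $\wt\Gamma$ of
the blow up of that ideal in $\Gamma$.

The morphism $\wt\Gamma\to\wt T$ is proper and birational. The set of
points of $\wt T$ over which it is not an isomorphism is closed, has
codimension at least two, is contained in $E$, and is preserved by the
local flows of these vector fields. They span the tangent space of $E$ at
every point, so this set is empty. We obtain a surjective morphism
$\wt T\to\Gamma$.

For $t\in L$, the fibers of $\{t\}\times F\to\Gamma$ are permuted by the
flows of $\fg$, and hence by $G$. By (O1) the stabilizer of a point of $F$
is a maximal subgroup, so this map is injective or constant. By the second
claim it is constant for general $t$. After shrinking $T$, the morphism
$\pi$ is thus finite and birational, hence an isomorphism, and $j$ extends
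to $T$.

Finally, apply proposition \ref{pullback} to $E\subset\wt T\to Y$. It
shows that $\wt\omega|_E$, which has rank $\dim L$, is generically pulled
back from $j(L)$. So $j|_L$ is generically finite, and it is quasi-finite
after shrinking. Since $j|_{T^\circ}$ is \'etale, $j$ is quasi-finite.
\end{proof}

\section{The boundary singularity as a linear reduction}
\label{secred}

A linear reduction need not be irreducible or normal, and its closed
orbits may all have stabilizers of positive dimension. We first show that
these difficulties can be removed at an isolated singularity of dimension
at least six.

\begin{proposition}
\label{isolated}
Let $\Lambda=V\red H$, and let $\Lambda_1$ be an irreducible component of
dimension $2d\geq6$ such that $\Lambda$ is smooth at every point of
$\Lambda_1\setminus0$. There is a normal linear reduction
$\Lambda_2=V_2\red H_2$, with a finite homogeneous morphism
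$\Lambda_2\to\Lambda_1$, such that
\begin{enumerate}
\item $H_2$ acts freely on the preimage of $\Lambda_2\setminus0$ in the
zero locus of the moment map;
\item $\Lambda_2\setminus0\to\Lambda_1\setminus0$ is an \'etale covering;
\item $\Lambda_2\setminus0$ is connected and has no nontrivial finite
coverings.
\end{enumerate}
\end{proposition}

\begin{proof}
By (1) of proposition \ref{smooth} and Luna's slice theorem, the
stabilizers of the closed orbits over the connected set
$\Lambda_1\setminus0$ are all conjugate to one reductive group $K$. Let
$V_2=V^K$ and $H_1=N_H(K)/K$. For $v\in V^K$, the linear form $\mu(v)$ is
$K$-invariant and vanishes on $\fk$. The Lie algebra of $N_H(K)$ is
$\fh^K+\fk$. Hence the zero scheme $N_1$ of the moment map of
$(V_2,H_1)$ has the same points as $\mu^{-1}(0)\cap V^K$.

By Luna's theorem \cite{Lu}, the morphism $N_1\gitq H_1\to
\mu^{-1}(0)\gitq H$ is finite, and a point of $N_1$ has a closed
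$H_1$-orbit if and only if it has a closed $H$-orbit. Let $\Omega$ and
$N_1^s$ be the preimages of $\Lambda_1\setminus0$ in $N_1\gitq H_1$ and
in $N_1$.

A point of $N_1^s$ with closed orbit has an $H$-stabilizer which contains
$K$ and is conjugate to $K$, so it equals $K$. Two such points in the same
$H$-orbit are therefore in the same $H_1$-orbit. It follows that
$\Omega\to\Lambda_1\setminus0$ is bijective and that $H_1$ acts freely on
$N_1^s$. The moment map is then a submersion along $N_1^s$. So $N_1^s$ and
$\Omega$ are smooth, and $\Omega\cong\Lambda_1\setminus0$. Writing
$h=\dim H_1$, we have
$$
\dim V_2=2h+2d,\qquad \dim N_1^s=h+2d .
$$

Let $N_0\subset N_1$ be the preimage of the vertex. Apply lemma
\ref{independent} to a smooth subvariety of $N_0$ and to the constant map
with value $0$. It shows that $N_0$ is isotropic in $V_2$, so
\begin{equation}
\label{nullcone}
\dim N_0\leq h+d\leq\dim N_1^s-3 .
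\end{equation}
The cone $N_1$ is defined by $h$ equations in $V_2$. By Grothendieck's
connectedness theorem \cite[XIII 2.1]{SGA2}, it cannot be disconnected at
the origin by a closed subset of dimension less than $\dim V_2-h-1$. So
$N_1\setminus N_0$ is connected. The subset $N_1^s$ is open and closed in
it, and hence $N_1\setminus N_0=N_1^s$.

By (\ref{nullcone}), $N_1$ is therefore a complete intersection, smooth
outside codimension three. In particular it is normal. Local complete
intersections of dimension at least three are pure \cite[X 3.4]{SGA2}, so
every finite \'etale covering of $N_1^s$ extends to $N_1$. As $N_1$ is
contractible, the covering is trivial.

Take for $H_2$ the identity component of $H_1$. Then
$\Lambda_2=N_1\gitq H_2$ is normal and
$\Lambda_2\setminus0=N_1^s/H_2$, which gives the three properties.
\end{proof}

\begin{proposition}
\label{classical}
The analytic germ $(\Lambda_2,0)$ of a cone as in proposition
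\ref{isolated} is not isomorphic to $(\Ob,0)$.
\end{proposition}

\begin{proof}
Suppose that it is. The isomorphism is not assumed to respect the gradings
or the forms, so we first compare the gradings. Let $R=\bigoplus R_i$ be
the ring of $\Lambda_2$, and $\fm$ the ideal of the vertex. The vertex is
an isolated singular point, so $V_2^{H_2}=0$ and $R_1=0$. Hence all
weights of the grading on $\fm/\fm^2$ are at least $2$.

The homotheties of $V_2$ act on the tangent cone at the vertex, which is
$\Ob$, by linear automorphisms. By (O3), their infinitesimal generator on
$\fm/\fm^2\cong\fg^\vee$ is the sum of a scalar $c$ and an element of
$\fg$. The latter has trace zero, so $c$ is the average of the weights.

Let $\omega$ be the reduced symplectic form on $\Lambda_2\setminus0$. The
volume form $\omega^d$ has degree $2d$. Near the vertex it is a unit times
$\vol$. Its leading term along the exceptional divisor of the blow up is
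thus a nonzero constant multiple of $\vol$, seen as a form on the tangent
cone. Taking the leading term commutes with automorphisms of the germ, so
(O2) gives $2d=cd$.

Hence $c=2$, and all the weights equal $2$. It follows that $R$ is
generated by $R_2$, that $\dim R_2=\dim\fg$, and that $\Lambda_2$ is
isomorphic as a cone to its tangent cone $\Ob$.

Let $\fc$ be the centralizer of $H_2$ in $\mathfrak{sp}(V_2)$. It is
identified with the space of invariant quadratic forms on $V_2$, which
maps onto $R_2$. The Lie algebra $\fc$ acts on $\Lambda_2$ by derivations
of degree zero. On $\Lambda_2\setminus0$, an element acts as the
Hamiltonian vector field of its image in $R_2$, so the image of this
action has dimension $\dim R_2=\dim\fg$. These vector fields preserve
$\omega^d$, which is a multiple of $\vol$. By (O2) and (O3) they lie in
$\fg$.

Thus $\fg$ is a quotient of $\fc$. By Schur's lemma, $\fc$ is a product of
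general linear, orthogonal and symplectic Lie algebras. This is
impossible, because $\fg$ is exceptional.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $k>k_0$, and take $T$ as in corollary \ref{chart}. In particular $M_k$
is nonempty. Suppose that $M'$ has an \'etale morphism to a proper
symplectic moduli space $Y$. The preimage of $M_k\setminus M'$ in
$T^\circ$ has dimension at most $\dim T-2d=\dim L$, so its closure does not
contain $L$. Removing this closure, we have an \'etale morphism
$j:T^\circ\to Y$. By proposition \ref{extension}, we can assume that it
extends to a quasi-finite morphism $j:T\to Y$.

By lemma \ref{generic}, there is $t\in L$ such that $j(L)\subseteq S_y$
near $y=j(t)$. We work with the analytic germs at $t$ and $y$, so that $j$
is finite, and use (\ref{product}). Since $j$ is \'etale on $T^\circ$, its
image is a component $V^H\times\Lambda_1$ of $V^H\times\Lambda_y$.

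The point $y$ is singular. Otherwise $j$ would be \'etale at $t$, by purity
of the branch locus, whereas $T$ is singular at $t$. So all points of
$V^H\times\{0\}$ are singular in $Y$, while $j(T^\circ)$ consists of smooth
points. Therefore
$$
j^{-1}(V^H\times\{0\})=L .
$$
It follows that $\dim V^H=\dim L$ and $\dim\Lambda_1=2d$. It also follows
that $\Lambda_y$ is smooth along $\Lambda_1\setminus0$ near the vertex,
and hence along all of $\Lambda_1\setminus 0$, by homogeneity.

Take $\Lambda_2$ as in proposition \ref{isolated}. Over a small conical
neighborhood of $y$, the map $T^\circ\to V^H\times(\Lambda_1\setminus0)$
is a connected finite covering. By (3) of that proposition, it is
dominated by the covering $V^H\times(\Lambda_2\setminus0)$. By normality
we get a finite map of germs
$$
(V^H\times\Lambda_2,0)\too(T,t)\cong(\CC^m\times\Ob,0),
$$
which is \'etale outside $L$. Since $\OO$ is simply connected, it has
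degree one, so it is an isomorphism.

This isomorphism identifies the singular loci $V^H\times\{0\}$ and
$\CC^m\times\{0\}$. Hence the induced map $\{0\}\times\Lambda_2\to\Ob$ is
bijective on Zariski tangent spaces at the vertex. It is thus a closed
embedding between reduced irreducible germs of the same dimension, that
is, an isomorphism. This contradicts proposition \ref{classical}.
\end{proof}

\section{Comparison with the classical groups}
\label{seccomp}

We end by locating the places where the argument stops for the groups
for which proper symplectic moduli spaces are known.

\subsection*{Example 1}
Let $G=\SL(r)$, with $r\geq3$. The Gieseker--Maruyama moduli space is a
symplectic compactification of $M_k$. Here $F$ is the variety of flags
formed by a point and a hyperplane of $\PP^{r-1}$, so its stabilizer is
not maximal. The resolution $T^*\PP^{r-1}\to\Ob$ is a small modification
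of the kind excluded in proposition \ref{extension}. Proposition
\ref{classical} has no analogue either, since $\Ob=T^*\CC^r\red\CC^*$.

\subsection*{Example 2}
For $\fg=\mathfrak{sp}(2r)$ and $\fg=\mathfrak{so}(r)$, the cone $\Ob$ is
respectively
$$
\CC^{2r}/\{\pm1\}\qquad\text{and}\qquad(\CC^r\otimes\CC^2)\red\SL(2).
$$
For $\mathfrak{so}(r)$ with $r\geq7$, the facts (O1)--(O4) hold and
$d\geq3$. Every step of the proof then applies except the last line of
proposition \ref{classical}, where now $\fc=\mathfrak{so}(r)$. In
particular, proposition \ref{extension} shows that any symplectic
compactification of $M_k$, for $k>k_0$, receives a quasi-finite morphism
from an open set of $T$ meeting $L$.

\end{document}
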